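\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\tree}{\mathrm{Tree}}
\newcommand{\forest}{{}^{\sqcup}\mathrm{Tree}}
\newcommand{\mc}{{}^{\to}}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\ntleq}{\ntrianglelefteq}
\newcommand{\upto}{\mathord{\upharpoonright}}
\newcommand{\fr}{{}^{\smallfrown}}
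\newcommand{\leQ}{\leq_{\Q}}
\newcommand{\nleQ}{\not\leq_{\Q}}

\begin{document}

\title[A short proof of the Kihara--Montalb\'an theorem]{A short proof of the
Kihara--Montalb\'an theorem on the Wadge degrees of bqo-valued Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kihara and Montalb\'an proved that, for every better quasi-order $\Q$ and every
countable ordinal $\xi$, the Wadge degrees of the $\bD^0_{1+\xi}$-measurable
functions $\om^\om\to\Q$ are classified by the $\xi$-fold nested $\Q$-labeled
forests. We give a short topological proof of this theorem. It treats all Borel
ranks at once, and it uses no computability theory, no conciliatory functions,
and no analysis of self-dual degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The comparison of sets of reals by continuous reductions goes back to the thesis
of Wadge \cite{Wad83}. His definition makes sense for functions with values in
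any quasi-order, sets being the case of the two-element antichain $2$.

\begin{definition}
Let $(\Q,\leQ)$ be a quasi-order and let $X,Y$ be topological spaces. A function
$f\colon X\to\Q$ is \emph{Wadge reducible} to $g\colon Y\to\Q$, in symbols
$f\leq_w g$, if some continuous $\theta\colon X\to Y$ satisfies
$f(x)\leQ g(\theta(x))$ for all $x\in X$.
\end{definition}

For $\Q=2$, descriptions of the Borel degrees are due to Wadge \cite{Wad83},
Louveau \cite{Lou83} and Duparc \cite{Dup01}. More recent treatments are those
of Carroy, Medini and M\"uller \cite{CMM} and of Day, Greenberg,
Harrison-Trainor and Turetsky \cite{DGHT}. Van Engelen, Miller and Steel
\cite{EMS} showed that the Borel degrees form a better quasi-order (bqo)
whenever $\Q$ is one. For finite antichains $\Q$, Selivanov described the
$\bD^0_2$ degrees by labeled forests \cite{Sel07}, and the $\bD^0_3$ degrees by
forests labeled with trees \cite{Sel17}. Kihara and Montalb\'an then continued
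the nesting into the transfinite and settled the general case. Their
quasi-orders $(\forest^\xi(\Q),\tleq)$ are recalled in Section~\ref{sec:trees}.

\begin{theorem}[Kihara--Montalb\'an \cite{KM}]\label{thm:main}
For every bqo $\Q$ and every countable ordinal $\xi$, the partial order of Wadge
degrees of $\bD^0_{1+\xi}$-measurable functions $\om^\om\to\Q$ is isomorphic to
the partial order induced by $(\forest^\xi(\Q),\tleq)$.
\end{theorem}

As far as we know, the proof in \cite{KM} has remained the only one for general
$\Q$; later work such as \cite{KSel,Sel19} builds on it. That proof constructs
complete functions out of universal conciliatory functions. It inverts this
construction using a true-stage version of the transfinite Turing jump, together
with uniform jump inversion theorems. It also relies on Block's extension
\cite{Blo14} of the Steel--Van Wesep theorem on self-dual degrees, and on a
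separate study of $\alpha$-stable functions at infinite ranks.

We give a proof that needs none of these tools. Besides textbook facts on Polish
spaces and Borel sets, it uses Borel determinacy, once, and Simpson's form of
the definition of a bqo. Both are also used in \cite{KM}.

Each tree $T$ names a class $\Sigma_T$ of $\Q$-valued functions. We say that $f$
has \emph{type} $T$ if some member of $\Sigma_T$ is above $f$ everywhere, and
every member of $\Sigma_T$ is below $f$ somewhere. For $\Q=2$, this means that a
set belongs to the class and its complement does not. We work with types instead
of reductions, and prove the theorem in three steps. The first is a diagonal
argument.

\begin{proposition}\label{prop:exist}
For every tree $T$ there is a Borel function $\Omega_T\colon\om^\om\to\Q$ of
type $T$. It is $\bD^0_{1+\xi}$-measurable if $T\in\tree^\xi(\Q)$.
\end{proposition}

For a forest $F=\bigsqcup_iT_i$, put $\Omega_F(i\fr x)=\Omega_{T_i}(x)$. This
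function is $\bD^0_{1+\xi}$-measurable if $F\in\forest^\xi(\Q)$. The second step
rests on a symmetry: $\tleq$ and its negation obey the same recursion, with the
two sides exchanged. So one induction yields both directions of the following.

\begin{proposition}\label{prop:order}
For forests $F$ and $G$, we have $F\tleq G$ if and only if
$\Omega_F\leq_w\Omega_G$.
\end{proposition}

\begin{proposition}\label{prop:onto}
If $\Q$ is a bqo and $f\colon\om^\om\to\Q$ is $\bD^0_{1+\xi}$-measurable, then
$f\equiv_w\Omega_F$ for some $F\in\forest^\xi(\Q)$.
\end{proposition}

Together these propositions say that $F\mapsto\Omega_F$ induces the isomorphism
of Theorem~\ref{thm:main}. The last one is the main step, and its idea is as
follows. Call a space bad if the open sets on which $f$ has a type do not form a
base. We show that a bad Polish space can be shrunk, and its topology refined,
so that any countably many given Borel sets become open and the space stays bad.
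Applying this to the fibers of $f$ gives a bad space on which $f$ is locally
constant, which is absurd.

Several ingredients come from earlier work. The terms, their ordering and the
division into steps are those of \cite{KM}. Our definition of $\Sigma_T$ on
arbitrary spaces is a variant of Selivanov's infinitary fine hierarchy
\cite{Sel19}; see also the flowcharts of Kihara and Sasaki \cite{KSas} and the
classes of partial functions in \cite{DGHT}. For sets, Greenberg and Turetsky
compare classes through games on their descriptions (see \cite{Tur22}), and
Lemma~\ref{lem:compare} is in the same spirit. Lemma~\ref{lem:kernel} is a
Hausdorff-style derivative argument, and corresponds to the decomposition of
non-initializable functions in \cite{KM}. Kuratowski's changes of topology
underlie the expansions of \cite{Wad83,Lou83,CMM}, and our limit step is related
to Wadge's analysis of $\bD^0_\lambda$ for limit $\lambda$. What we believe to
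be new is the use of types for $\Q$-valued functions, and the induction on bad
spaces in Lemma~\ref{lem:main}.

\section{Background on the $\Q$-Wadge degrees}

\subsection{The Borel hierarchy and changes of topology}

From now on all ordinals are countable, and all spaces, including Polish spaces,
are zero-dimensional, separable and metrizable. A $\Q$-valued function is
\emph{$\bD^0_\alpha$-measurable} (\emph{Borel}) if its range is countable and
its fibers are $\bD^0_\alpha$ (Borel). On $\om^\om$ this is the same as
measurability for the discrete topology on $\Q$; see \cite[Section 2]{KSel}. A
map between spaces is \emph{$\bS^0_\alpha$-measurable} if preimages of open sets
are $\bS^0_\alpha$. We use the following standard facts
\cite[Sections 22 and 24]{Kec}.
\begin{itemize}
\item The $\bS^0_\alpha$ subsets of a subspace are the traces of the
$\bS^0_\alpha$ subsets of the whole space.
\item Preimages of $\bS^0_{1+\eta}$ sets under $\bS^0_{1+\rho}$-measurable maps
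are $\bS^0_{1+\rho+\eta}$.
\item (Reduction.) Given $\bS^0_\alpha$ sets $E_i$ for $i\in\om$, there are
pairwise disjoint $\bS^0_\alpha$ sets $E_i'\subseteq E_i$ with the same union.
\item (Universal sets.) There is a $\bS^0_\alpha$ subset of
$\om^\om\times\om^\om$ that has every $\bS^0_\alpha$ subset of $\om^\om$ as a
section.
\end{itemize}

\begin{definition}
We write $Y\preceq X$ if $X$ and $Y$ are Polish spaces, $Y\subseteq X$, and the
inclusion map is continuous. A \emph{$\rho$-refinement} of $X$ is a space
$X'\preceq X$ with the same points as $X$, all of whose open sets are
$\bS^0_{1+\rho}$ in $X$.
\end{definition}

The relation $\preceq$ is transitive, and $Y\preceq X$ holds for every open or
closed subspace $Y$ of a Polish space $X$. The next lemma is a form of a theorem
of Kuratowski (cf.\ \cite[Theorem 22.18]{Kec}).

\begin{lemma}\label{lem:kur}
Let $X$ be Polish.
\begin{enumerate}
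\item Given countably many $\rho$-refinements of $X$, there is a
$\rho$-refinement of $X$ that is finer than all of them.
\item If $E_n$ is $\bS^0_{1+\rho+\eta_n}$ in $X$ for each $n\in\om$, then $X$
has a $\rho$-refinement in which each $E_n$ is $\bS^0_{1+\eta_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Declaring a closed set to be open, or taking the join of countably many finer
Polish topologies, gives a Polish topology \cite[Lemmas 13.2 and 13.3]{Kec}.
Both operations preserve zero-dimensionality. The second one proves (1).

By (1), it suffices to prove (2) for a single $\bS^0_{1+\rho+\eta}$ set $E$. We
use induction on $\rho+\eta$, the case $\rho+\eta=0$ being trivial. Writing $E$
as a countable union and using (1) again, we may assume that $E$ is
$\bP^0_{1+\beta}$ with $\beta<\rho+\eta$. If $\eta>0$, we may take
$\beta=\rho+\eta'$ with $\eta'<\eta$, and we apply the induction hypothesis to
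$X\setminus E$. If $\eta=0$, the induction hypothesis gives a $\beta$-refinement
in which $E$ is closed, and we declare $E$ to be open.
\end{proof}

\subsection{Games}

The following version of Wadge's lemma is our only use of determinacy.

\begin{lemma}\label{lem:wadge}
Let $f,g\colon\om^\om\to\Q$ be Borel, with $f\not\leq_wg$. Then there is
$\theta\colon\om^\om\to\om^\om$ such that $f(\theta(y))\nleQ g(y)$ for all $y$,
and $\theta(y)\upto(n+1)$ depends only on $y\upto n$.
\end{lemma}

\begin{proof}
Players I and II alternately play the entries of reals $x$ and $y$, and II wins
if $f(x)\leQ g(y)$. This game is Borel, hence determined by Martin's theorem
\cite[Theorem 20.5]{Kec}. A winning strategy for II would reduce $f$ to $g$. A
winning strategy for I gives $\theta$.
\end{proof}

\subsection{Better quasi-orders}

Let $[\om]^\om$ be the space of increasing sequences $a=(a_0,a_1,\dots)$ of
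natural numbers, and put $a^-=(a_1,a_2,\dots)$. By Simpson \cite{Sim85}, $\Q$ is
a \emph{bqo} exactly when, for every Borel $\varphi\colon[\om]^\om\to\Q$, there
is $a$ with $\varphi(a)\leQ\varphi(a^-)$. We need only a weak form of the theorem
of van Engelen, Miller and Steel \cite[Theorem 3.2]{EMS}, and we include their
argument.

\begin{lemma}\label{lem:ems}
If $\Q$ is a bqo and $f_n\colon\om^\om\to\Q$ is Borel for each $n\in\om$, then
$f_m\leq_wf_n$ for some $m<n$.
\end{lemma}

\begin{proof}
Suppose not. For $m<n$, let $\theta_{m,n}$ be given by Lemma~\ref{lem:wadge} for
$f_m$ and $f_n$. For $a\in[\om]^\om$, the ranges of the maps
$\theta_{a_0,a_1}\circ\dots\circ\theta_{a_{k-1},a_k}$ decrease with $k$, and the
points of the $k$-th range share their first $k$ entries. These entries
determine a real $x_a$. It depends continuously on $a$, and
$x_a=\theta_{a_0,a_1}(x_{a^-})$. So $\varphi(a)=f_{a_0}(x_a)$ is Borel, and
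$\varphi(a)\nleQ\varphi(a^-)$ for all $a$, a contradiction.
\end{proof}

\section{Nested trees and their pointclasses}\label{sec:trees}

We first recall the definitions of $\forest^\xi(\Q)$ and $\tleq$ from \cite{KM};
see also \cite[Section 2.3]{KSel}. We then define the classes $\Sigma_T$ and
prove Proposition~\ref{prop:exist}.

\subsection{Terms}

\emph{Trees} are the well-founded terms generated by the following rules.
\begin{enumerate}
\item Every $q\in\Q$ is a tree, called a \emph{constant}.
\item If $T$ is a tree and $\rho=\om^\alpha$, then $\langle T\rangle^\rho$ is a
tree. Trees of this form and constants are called \emph{atoms}.
\item If $A$ is an atom and $T_i$ is a tree for each $i\in\om$, then
$A\mc\bigsqcup_iT_i$ is a tree. Its \emph{root} is $A$, and its
\emph{branches} are the $T_i$.
\end{enumerate}
An atom is its own root and has no branches. A \emph{forest} is a formal join
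$\bigsqcup_{i\in\om}T_i$ of trees. A tree $T$ also counts as a forest, namely
$\bigsqcup_iT$.

Let $\tree^0(\Q)=\Q$. For $\xi>0$, write $\xi=\om^\alpha+\beta$ with
$\beta<\om^{\alpha+1}$; then $\beta<\xi$. Let $\tree^\xi(\Q)$ be the least set
of trees that contains $\langle T\rangle^{\om^\alpha}$ for every
$T\in\tree^\beta(\Q)$, and is closed under rule (3) and under
$\langle\cdot\rangle^{\om^\gamma}$ for $\gamma<\alpha$. Let $\forest^\xi(\Q)$ be
the set of forests made of trees from $\tree^\xi(\Q)$. Since
$\om^\gamma+\xi=\xi$ for $\gamma<\alpha$, the definition gives the following.

\begin{observation}\label{obs:rank}
A tree $\langle T\rangle^\rho$ is in $\tree^\xi(\Q)$ if and only if
$\xi=\rho+\zeta$ and $T\in\tree^\zeta(\Q)$ for some $\zeta$. A tree
$A\mc\bigsqcup_iT_i$ is in $\tree^\xi(\Q)$ if and only if $\xi>0$ and $A$ and
all the $T_i$ are in $\tree^\xi(\Q)$.
\end{observation}

\subsection{The ordering}

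The \emph{exponent} of $\langle T\rangle^\rho$ is $\rho$, and the exponent of a
constant is $\infty$.

\begin{definition}\label{def:order}
For trees $S$ and $T$, the relation $S\tleq T$ is defined by recursion.
\begin{enumerate}
\item[(a)] If both are constants, then $S\tleq T$ means $S\leQ T$.
\item[(b)] Suppose both are atoms, not both constants, and let $\rho$ be the
minimum of their exponents. Obtain $S',T'$ from $S,T$ by removing the outer
bracket from each one that has exponent $\rho$. Then $S\tleq T$ means
$S'\tleq T'$.
\item[(c)] Otherwise, let $S$ have root $A$ and branches $S_i$, and let $T$ have
root $B$ and branches $T_j$. If $A\tleq B$, then $S\tleq T$ means that
$S_i\tleq T$ for every branch $S_i$. If $A\ntleq B$, then $S\tleq T$ means that
$S\tleq T_j$ for some branch $T_j$.
\end{enumerate}
For forests, $\bigsqcup_iS_i\tleq\bigsqcup_jT_j$ means
$(\forall i)(\exists j)\ S_i\tleq T_j$.
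\end{definition}

Each step replaces one or both trees by proper subterms, so the recursion is
well-founded. Giving constants the exponent $\infty$ implements the convention
of \cite{KM,KSel} that $q$ is identified with $\langle q\rangle^\rho$. That
$\tleq$ is a quasi-order will follow from Proposition~\ref{prop:order}.

\subsection{The pointclasses}

A tree $A\mc\bigsqcup_iT_i$ describes the functions that follow $A$ unless an
open condition tells them to follow some $T_i$. A bracket raises the Borel level
of all the conditions inside it. We record the current level in a
superscript~$\eta$.

\begin{definition}\label{def:class}
For a tree $T$, an ordinal $\eta$ and a space $X$, the class $\Sigma^\eta_T(X)$
of functions $X\to\Q$ is defined by recursion on $T$.
\begin{enumerate}
\item The only member of $\Sigma^\eta_q(X)$ is the constant function with value
$q$.
\item $\Sigma^\eta_{\langle T\rangle^\rho}(X)=\Sigma^{\eta+\rho}_T(X)$.
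\item For $T=A\mc\bigsqcup_iT_i$, a function $h$ is in $\Sigma^\eta_T(X)$ if
there are pairwise disjoint $\bS^0_{1+\eta}$ sets $U_i\subseteq X$ such that
$h\upto U_i\in\Sigma^\eta_{T_i}(U_i)$ for all $i$, and
$h\upto C\in\Sigma^\eta_A(C)$ for $C=X\setminus\bigcup_iU_i$. We call the $U_i$
\emph{witnesses} for $h$.
\end{enumerate}
We write $\Sigma_T$ for $\Sigma_T^0$, and we omit $X$ when it is clear.
\end{definition}

For example, let $\Q=2$ and $T=0\mc\bigsqcup_i1$. Then $\Sigma_T$ consists of
the characteristic functions of open sets, and $\Sigma_{\langle T\rangle^\rho}$
of those of $\bS^0_{1+\rho}$ sets.

The empty function belongs to $\Sigma^\eta_T(\emptyset)$ for every $T$. Taking
each witness to be empty or the whole space, we get:

\begin{observation}\label{obs:sub}
If $S$ is the root or a branch of $T$, then
$\Sigma^\eta_S(X)\subseteq\Sigma^\eta_T(X)$.
\end{observation}

\begin{lemma}\label{lem:basic}
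Let $T$ be a tree.
\begin{enumerate}
\item If $h\in\Sigma^\eta_T(X)$ and $\theta\colon Y\to X$ is
$\bS^0_{1+\rho}$-measurable, then $h\circ\theta\in\Sigma^{\rho+\eta}_T(Y)$. In
particular, $\Sigma^\eta_T$ is closed under continuous substitution and under
restriction.
\item If $X$ is Polish and $h\in\Sigma^\rho_T(X)$, then $h\in\Sigma_T(X')$ for
some $\rho$-refinement $X'$ of $X$.
\item Every $h\in\Sigma^\eta_T(X)$ is Borel. If $T\in\tree^\xi(\Q)$, then $h$ is
$\bD^0_{1+\eta+\xi}$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $T$, taking preimages of the witnesses.

(2) Unwinding Definition~\ref{def:class}, we see that $h\in\Sigma^\rho_T(X)$ is
witnessed by countably many sets. Each is required to be $\bS^0_{1+\rho+\eta}$
relative to some subset of $X$, for some $\eta$. The same sets witness
$h\in\Sigma^0_T(X')$ once each is $\bS^0_{1+\eta}$ relative to the same subset
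of $X'$. So we write each as the trace of a $\bS^0_{1+\rho+\eta}$ subset of $X$
and apply Lemma~\ref{lem:kur}(2).

(3) Use induction on $T$ and Observation~\ref{obs:rank}. If
$T\in\tree^\xi(\Q)$ is not an atom, then $\xi>0$, so the sets $U_i$ and $C$ of
Definition~\ref{def:class}(3) partition $X$ into $\bD^0_{1+\eta+\xi}$ sets.
\end{proof}

\begin{lemma}[Patching]\label{lem:patch}
Let $T$ be a tree with root $B$, let $h\colon X\to\Q$, and let
$U_0,U_1,\dots$ be pairwise disjoint $\bS^0_{1+\eta}$ subsets of $X$. Suppose
that $h$ is in $\Sigma^\eta_T$ on each $U_n$, and in $\Sigma^\eta_B$ on the
(possibly empty) set $X\setminus\bigcup_nU_n$. Then $h\in\Sigma^\eta_T(X)$.
\end{lemma}

\begin{proof}
We use induction on $T$, for all $\eta$ and $X$. The case of a constant is
clear. If $T=\langle S\rangle^\rho$, then the $U_n$ and the complement of their
union partition $X$ into $\bS^0_{1+\eta+\rho}$ sets. On each of them $h$ is in
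$\Sigma^{\eta+\rho}_S$, so the induction hypothesis for $S$ applies.

Let $T=B\mc\bigsqcup_jT_j$. Take witnesses $(V_{n,j})_j$ for $h\upto U_n$, and
put $V_j=\bigcup_nV_{n,j}$. The $V_j$ are pairwise disjoint $\bS^0_{1+\eta}$
sets, and $h\upto V_j\in\Sigma^\eta_{T_j}$ by the induction hypothesis for
$T_j$. Put $C=X\setminus\bigcup_jV_j$. Then $h$ is in $\Sigma^\eta_B$ on each
$C\cap U_n$ and on $C\setminus\bigcup_nU_n$. Hence $h\upto C\in\Sigma^\eta_B$ by
the induction hypothesis for $B$.
\end{proof}

\subsection{Types and complete functions}

\begin{definition}
Let $f\colon X\to\Q$ and let $T$ be a tree.
\begin{itemize}
\item $T$ \emph{bounds} $f$ if there is $h\in\Sigma_T(X)$ such that
$f(x)\leQ h(x)$ for all $x\in X$.
\item $f$ \emph{reaches} $T$ if for every $h\in\Sigma_T(X)$ there is $x\in X$
such that $h(x)\leQ f(x)$.
\item $f$ has \emph{type} $T$ if $T$ bounds $f$ and $f$ reaches $T$.
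\end{itemize}
\end{definition}

A function that reaches a tree has nonempty domain. Composing $h$ with a
reduction, and using Lemma~\ref{lem:basic}(1), gives the next observation. It
applies in particular when $f$ is a restriction of $g$.

\begin{observation}\label{obs:mono}
Let $f\leq_wg$. If $T$ bounds $g$, then $T$ bounds $f$. If $f$ reaches $T$, then
$g$ reaches $T$.
\end{observation}

\begin{lemma}\label{lem:univ}
For every tree $T$ and every $\eta$ there is
$u\in\Sigma^\eta_T(\om^\om\times\om^\om)$ with the following property. Whenever
$X\subseteq\om^\om$ and $h\in\Sigma^\eta_T(X)$, there is $z\in\om^\om$ such that
$h(x)=u(z,x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
We use induction on $T$. Only the case $T=A\mc\bigsqcup_iT_i$ needs an argument.
Let $u_A$ and $u_i$ be the functions obtained for $A$ and $T_i$, and let $G$ be
a universal $\bS^0_{1+\eta}$ set. Through a homeomorphism, view each
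$z\in\om^\om$ as a sequence of reals $(a,b_0,c_0,b_1,c_1,\dots)$. Apply
reduction to the sets $G_i=\{(z,x):(c_i,x)\in G\}$, getting pairwise disjoint
sets $G_i'$. Define
\[
u(z,x)=\begin{cases}
u_i(b_i,x)&\text{if }(z,x)\in G_i',\\
u_A(a,x)&\text{if }(z,x)\notin\bigcup_iG_i'.
\end{cases}
\]
Then $u\in\Sigma^\eta_T$ by Lemma~\ref{lem:basic}(1).

Let $h\in\Sigma^\eta_T(X)$ have witnesses $U_i$. Choose $c_i$ with
$U_i=\{x\in X:(c_i,x)\in G\}$. Choose $b_i$ so that $u_i(b_i,\cdot)$ agrees with
$h$ on $U_i$, and $a$ so that $u_A(a,\cdot)$ agrees with $h$ on the rest of $X$.
Let $z$ be the resulting real. As the $U_i$ are disjoint, a point $x\in X$
satisfies $(z,x)\in G_i'$ exactly when $x\in U_i$. So $h(x)=u(z,x)$ on $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Take $u$ from Lemma~\ref{lem:univ} with $\eta=0$, and put $\Omega_T(x)=u(x,x)$.
Then $\Omega_T\in\Sigma_T(\om^\om)$. So $T$ bounds $\Omega_T$, and
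Lemma~\ref{lem:basic}(3) gives the measurability. Every $h\in\Sigma_T(\om^\om)$
equals $u(z,\cdot)$ for some $z$, and then $h(z)=\Omega_T(z)$. So $\Omega_T$
reaches $T$.
\end{proof}

\section{Preservation of the ordering}

\begin{lemma}\label{lem:compare}
Let $S$ and $T$ be trees, $\eta$ an ordinal, and $X$ a space.
\begin{enumerate}
\item If $S\tleq T$, then for every $h\in\Sigma^\eta_S(X)$ there is
$k\in\Sigma^\eta_T(X)$ such that $h(x)\leQ k(x)$ for all $x\in X$.
\item If $S\ntleq T$, then for every $k\in\Sigma^\eta_T(X)$ there is
$h\in\Sigma^\eta_S(X)$ such that $h(x)\nleQ k(x)$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the recursion of Definition~\ref{def:order}, for all $\eta$ and $X$ at
once. Case (a) is trivial. In case (b) we have
$\Sigma^\eta_S=\Sigma^{\eta+\rho}_{S'}$ and
$\Sigma^\eta_T=\Sigma^{\eta+\rho}_{T'}$. This holds by definition for a constant
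and for an atom of exponent $\rho$. For an atom $\langle U\rangle^\pi$ with
$\pi>\rho$, it holds because $\rho+\pi=\pi$. So the induction hypothesis for
$(S',T')$ applies. It remains to treat case (c).

(1) Suppose $S\tleq T$, and let $h\in\Sigma^\eta_S(X)$. If $A\ntleq B$, then
$S\tleq T_j$ for some $j$, and we use the induction hypothesis and
Observation~\ref{obs:sub}. If $A\tleq B$, then $S_i\tleq T$ for all $i$. Let
$U_i$ be witnesses for $h$ (there are none if $S$ is an atom). By the induction
hypothesis, we can choose a suitable $k$ in $\Sigma^\eta_T$ on each $U_i$, and
in $\Sigma^\eta_B$ on the rest of $X$. Then $k\in\Sigma^\eta_T(X)$ by
Lemma~\ref{lem:patch}.

(2) Suppose $S\ntleq T$, and let $k\in\Sigma^\eta_T(X)$. If $A\tleq B$, then
$S_i\ntleq T$ for some $i$, and we use the induction hypothesis and
Observation~\ref{obs:sub}. If $A\ntleq B$, then $S\ntleq T_j$ for all $j$. Let
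$V_j$ be witnesses for $k$ (there are none if $T$ is an atom). By the induction
hypothesis, we can choose a suitable $h$ in $\Sigma^\eta_S$ on each $V_j$, and
in $\Sigma^\eta_A$ on the rest of $X$. Then $h\in\Sigma^\eta_S(X)$ by
Lemma~\ref{lem:patch}.
\end{proof}

Part (3) of the next lemma extends Wadge's criterion for a set to be complete in
a Borel pointclass.

\begin{lemma}\label{lem:types}
Let $S$ and $T$ be trees.
\begin{enumerate}
\item If $S\tleq T$ and $f$ reaches $T$, then $f$ reaches $S$.
\item If $f$ reaches $S$ and $T$ bounds $f$, then $S\tleq T$.
\item If $f,g\colon\om^\om\to\Q$ are Borel, $T$ bounds $f$, and $g$ reaches $T$,
then $f\leq_wg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $h\in\Sigma_S$, take $k\in\Sigma_T$ from Lemma~\ref{lem:compare}(1).
At some point $x$ we have $h(x)\leQ k(x)\leQ f(x)$.

(2) Let $k\in\Sigma_T$ be above $f$ everywhere. For every $h\in\Sigma_S$ there
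is $x$ with $h(x)\leQ f(x)\leQ k(x)$. So $S\tleq T$ by
Lemma~\ref{lem:compare}(2).

(3) Let $h\in\Sigma_T$ be above $f$ everywhere. If $f\not\leq_wg$, take $\theta$
from Lemma~\ref{lem:wadge}. Since $h\circ\theta\in\Sigma_T$, there is $y$ with
$f(\theta(y))\leQ h(\theta(y))\leQ g(y)$. This contradicts the choice of
$\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
First let $S$ and $T$ be trees. If $S\tleq T$, then $\Omega_T$ reaches $S$ by
Lemma~\ref{lem:types}(1), so $\Omega_S\leq_w\Omega_T$ by
Lemma~\ref{lem:types}(3). It follows that $F\tleq G$ implies
$\Omega_F\leq_w\Omega_G$.

Conversely, let $F=\bigsqcup_iS_i$ and $G=\bigsqcup_jT_j$, and suppose
$\Omega_F\leq_w\Omega_G$. Fix $i$. By Observation~\ref{obs:mono}, $\Omega_G$
reaches $S_i$. We claim that some $\Omega_{T_j}$ reaches $S_i$. If not, choose
$h_j\in\Sigma_{S_i}(\om^\om)$ with $h_j(x)\nleQ\Omega_{T_j}(x)$ for all $x$. The
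function $j\fr x\mapsto h_j(x)$ is in $\Sigma_{S_i}$ by Lemma~\ref{lem:patch},
and it is nowhere below $\Omega_G$, a contradiction. For $j$ as in the claim,
Lemma~\ref{lem:types}(2) gives $S_i\tleq T_j$.
\end{proof}

The bqo hypothesis will be used only through the following consequence.

\begin{corollary}\label{cor:min}
Let $\Q$ be a bqo. Then every nonempty set of trees has a $\tleq$-minimal
element, and every nonempty family of $\tleq$-downward closed sets of trees has
a $\subseteq$-minimal element.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ems} and Proposition~\ref{prop:order}, every sequence of trees
has terms $T_m\tleq T_n$ with $m<n$. This rules out strictly decreasing
sequences of trees. If $R_0\supsetneq R_1\supsetneq\cdots$ were downward closed,
then trees $T_n\in R_n\setminus R_{n+1}$ would form a sequence with no such
pair.
\end{proof}

\begin{remark}
Although we do not need this, $\Sigma_T(\om^\om)$ is the class that \cite{KM}
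attaches to $T$. There, $\Sigma_{\langle T\rangle^\rho}$ consists of the
functions $h\circ\theta$, where $h\in\Sigma_T(\om^\om)$ and
$\theta\colon\om^\om\to\om^\om$ is $\bS^0_{1+\rho}$-measurable. One inclusion is
Lemma~\ref{lem:basic}(1). For the other, embed the refinement given by
Lemma~\ref{lem:basic}(2) in $\om^\om$, and extend the function by
Lemma~\ref{lem:univ}. By Lemma~\ref{lem:types}(3), $\Omega_T$ is
$\Sigma_T$-complete. So our isomorphism is the same as that of \cite{KM}.
\end{remark}

\section{Proof of ontoness}

Fix a bqo $\Q$ and a function $f\colon\om^\om\to\Q$. In this section each space
$X$ is a subset of $\om^\om$, possibly with a finer topology. We say that $T$
bounds $X$, that $X$ reaches $T$, or that $X$ has type $T$, if this holds for
$f\upto X$ with respect to the topology of $X$.

\begin{definition}
A space $X$ is \emph{$\zeta$-good} if every open subset of $X$ is a union of
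open sets that have types in $\tree^\zeta(\Q)$. Otherwise $X$ is
\emph{$\zeta$-bad}.
\end{definition}

The empty space is $\zeta$-good, and so is every open subspace of a $\zeta$-good
space. A space covered by $\zeta$-good open sets is $\zeta$-good. Equivalently,
every open cover of a $\zeta$-bad space has a $\zeta$-bad member.

\subsection{Removing the good part}

The first of our two lemmas accounts for the operation $\mc$.

\begin{lemma}\label{lem:kernel}
Let $\zeta>0$, let $U$ be the union of all $\zeta$-good open subsets of a space
$X$, and let $C=X\setminus U$. Then every nonempty relatively open subset of $C$
is $\zeta$-bad.
\end{lemma}

\begin{proof}
We write ``good'' for ``$\zeta$-good''. Note that $U$ is good. Suppose that
$V\subseteq X$ is open and that $V\cap C$ is nonempty and good. To \emph{shrink}
$V$ will mean to replace it by an open subset that still meets $C$; this keeps
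$V\cap C$ good. We will shrink $V$ to a good set, contradicting the definition
of $C$.

For $W\subseteq X$, let $R(W)$ be the set of trees that $W$ reaches. It is
downward closed by Lemma~\ref{lem:types}(1), and $W'\subseteq W$ implies
$R(W')\subseteq R(W)$. Using Corollary~\ref{cor:min}, shrink $V$ so as to
minimize $R(V)$, and then again so as to minimize $R(V\cap C)$. Now, for every
open $W\subseteq V$ that meets $C$,
\begin{equation}\label{eq:hom}
R(W)=R(V)\quad\text{and}\quad R(W\cap C)=R(V\cap C).
\end{equation}
Further shrinking preserves this.

Since $V\cap C$ is good, some $A\in R(V\cap C)\cap\tree^\zeta(\Q)$ bounds a
nonempty relatively open subset $P$ of $V\cap C$. Choose such an $A$ so that
none of its proper subterms has these properties. We claim that $A$ is an atom.
Otherwise its root and branches are proper subterms, and they lie in
$R(V\cap C)\cap\tree^\zeta(\Q)$ by Observations~\ref{obs:rank}
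and~\ref{obs:sub}. Consider the witnesses for a function in $\Sigma_A(P)$ that
is above $f$. If one of them is nonempty, then a branch of $A$ bounds it. If all
are empty, then the root of $A$ bounds $P$. Both cases contradict the choice of
$A$. So $A$ is an atom, and we shrink $V$ so that $V\cap C=P$.

If $V\subseteq C$, then $V$ is good and we are done. Otherwise $V\setminus C$ is
a nonempty open subset of $U$. So it is a union of open sets $W_i$, $i\in\om$,
with types $T_i\in\tree^\zeta(\Q)$. Each $T_i$ is in $R(V)$. Put
\[
T=A\mc\textstyle\bigsqcup_iT_i\in\tree^\zeta(\Q).
\]
By reduction, $V\setminus C$ is a disjoint union of open sets
$W_i'\subseteq W_i$. Since $T_i$ bounds $W_i'$ and $A$ bounds $V\cap C$, the
tree $T$ bounds $V$.

We next check that every open $W\subseteq V$ that meets $C$ reaches $T$. Let
$h\in\Sigma_T(W)$ have witnesses $O_i$. If some $O_i$ meets $C$, then $O_i$
reaches $T_i$ by \eqref{eq:hom}, and $h\upto O_i\in\Sigma_{T_i}$. If no $O_i$
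meets $C$, then $h\upto(W\cap C)\in\Sigma_A$, and $W\cap C$ reaches $A$ by
\eqref{eq:hom}. In both cases $h(x)\leQ f(x)$ for some $x\in W$.

Thus every open subset of $V$ either has type $T$ or is contained in $U$. So $V$
is good.
\end{proof}

\subsection{Refining the topology of a bad space}

The second lemma accounts for the brackets. Given a family $\E$ of sets, we say
that \emph{$\E$ is open in $Y$} if $E\cap Y$ is open in $Y$ for every $E\in\E$.

\begin{lemma}\label{lem:main}
Let $\rho$ and $\zeta$ be ordinals, $X$ a $(\rho+\zeta)$-bad Polish space, and
$\E$ a countable family of $\bS^0_{1+\rho}$ subsets of $X$. Then there is a
$\zeta$-bad $Y\preceq X$ in which $\E$ is open.
\end{lemma}

\begin{proof}
We use induction on $\rho$, for all $\zeta$, $X$ and $\E$. If $\rho=0$, take
$Y=X$.

\medskip
\noindent\textbf{Case 1:} $\rho=\rho_1+\rho_2$ with $\rho_1,\rho_2<\rho$.
By Lemma~\ref{lem:kur}, there is a $\rho_1$-refinement $X'$ of $X$ in which the
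members of $\E$ are $\bS^0_{1+\rho_2}$. The induction hypothesis for $\rho_1$,
applied to $X$ and a countable base of $X'$, gives a $(\rho_2+\zeta)$-bad
$Y_1\preceq X'$. Now apply the induction hypothesis for $\rho_2$ to $Y_1$ and
the sets $E\cap Y_1$ for $E\in\E$.

\medskip
\noindent\textbf{Case 2:} $\rho=\om^\alpha$.
In this case ``good'' and ``bad'', with no ordinal attached, refer to
$\rho+\zeta$. We begin with a pigeonhole principle.

\begin{claim}\label{cl:pigeon}
If a bad Polish space $Y$ is covered by countably many $\bS^0_{1+\rho}$ sets,
then one of them contains a bad $Z\preceq Y$.
\end{claim}

Splitting the sets of the cover, we may replace them by sets $D_n$, $n\in\om$,
where $D_n$ is $\bP^0_{1+\beta_n}$ in $Y$ and $\beta_n<\rho$.

Suppose $\rho=1$, so that the $D_n$ are closed. Let $C\subseteq Y$ be the closed
set given by Lemma~\ref{lem:kernel} for the ordinal $\rho+\zeta$. It is nonempty
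because $Y$ is bad. By the Baire category theorem, some $D_n$ contains a
nonempty relatively open $Z\subseteq C$. This $Z$ is bad by
Lemma~\ref{lem:kernel}.

Suppose $\rho>1$. Then $\beta_n+1<\rho$ and
$(\beta_n+1)+(\rho+\zeta)=\rho+\zeta$. We build bad spaces
$Y=Y_0\succeq Y_1\succeq\cdots$, and fix a complete compatible metric $d_n$ on
each $Y_n$. Given $Y_n$, the induction hypothesis for $\beta_n+1$, with
$\rho+\zeta$ in place of $\zeta$, gives a bad $Y_n^*\preceq Y_n$ in which the
trace of $D_n$ is clopen. Cover $Y_n^*$ by open sets, each of which
\begin{itemize}
\item is contained in $D_n$ or is disjoint from $D_n$, and
\item has $d_m$-diameter at most $2^{-n}$ for all $m\leq n$.
\end{itemize}
This is possible because $Y_n^*\preceq Y_m$ for $m\leq n$. Let $Y_{n+1}$ be a
bad member of the cover.

Now pick points $y_n\in Y_n$. For each $m$, the sequence $(y_n)_{n\geq m}$ is
$d_m$-Cauchy, so it converges in $Y_m$. It converges to the same point in $Y$,
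so the limit $y$ does not depend on $m$, and $y\in\bigcap_mY_m$. Choose $n$ with
$y\in D_n$. Then $Y_{n+1}$ meets $D_n$, so $Y_{n+1}\subseteq D_n$. This proves
Claim~\ref{cl:pigeon}.

\medskip
Assume now, toward a contradiction, that every $Y\preceq X$ in which $\E$ is
open is $\zeta$-good.

\begin{claim}\label{cl:bound}
Let $Y\preceq X$ be bad, and let $Y'$ be a $\rho$-refinement of $Y$ in which
$\E$ is open. Then $Y'$ reaches some $S\in\tree^\zeta(\Q)$ such that
$\langle S\rangle^\rho$ bounds a bad $Z\preceq X$.
\end{claim}

By our assumption, $Y'$ is $\zeta$-good. So it is covered by countably many open
subspaces $W_i$ with types $S_i\in\tree^\zeta(\Q)$, and it reaches every $S_i$.
The $W_i$ are $\bS^0_{1+\rho}$ in $Y$, so by Claim~\ref{cl:pigeon} some $W_i$
contains a bad $Z\preceq Y$. The inclusion of $Z$ into the subspace $W_i$ of
$Y'$ is $\bS^0_{1+\rho}$-measurable. By Lemma~\ref{lem:basic}(1), a function in
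$\Sigma_{S_i}(W_i)$ that is above $f$ restricts to a function in
$\Sigma^\rho_{S_i}(Z)=\Sigma_{\langle S_i\rangle^\rho}(Z)$. So $S=S_i$ proves
Claim~\ref{cl:bound}.

\medskip
Let $M$ be the set of all $S\in\tree^\zeta(\Q)$ such that
$\langle S\rangle^\rho$ bounds some bad $Z\preceq X$. It is nonempty, by
Lemma~\ref{lem:kur} and Claim~\ref{cl:bound} with $Y=X$. By
Corollary~\ref{cor:min}, $M$ has a minimal element $T$. Fix a bad $Z\preceq X$
that is bounded by $\langle T\rangle^\rho$.

We show that every bad open subspace $Y$ of $Z$ has type
$\langle T\rangle^\rho$. Since $\langle T\rangle^\rho$ bounds $Z$, some
$k\in\Sigma^\rho_T(Y)$ is above $f$ on $Y$. Let $h\in\Sigma^\rho_T(Y)$ be
arbitrary. By Lemmas~\ref{lem:kur} and~\ref{lem:basic}, $Y$ has a
$\rho$-refinement $Y'$ in which $\E$ is open and for which
$h,k\in\Sigma_T(Y')$. By Claim~\ref{cl:bound}, $Y'$ reaches some $S\in M$. The
function $k$ shows that $T$ bounds $Y'$, so $S\tleq T$ by
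Lemma~\ref{lem:types}(2). By minimality, $T\tleq S$. So $Y'$ reaches $T$ by
Lemma~\ref{lem:types}(1), and $h(y)\leQ f(y)$ for some $y\in Y$. As $h$ was
arbitrary, $Y$ reaches $\langle T\rangle^\rho$.

Thus every open subset of $Z$ either is good or has type
$\langle T\rangle^\rho$, and this tree is in $\tree^{\rho+\zeta}(\Q)$ by
Observation~\ref{obs:rank}. So $Z$ is good, a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:onto}]
Let $f$ be $\bD^0_{1+\xi}$-measurable, and suppose that $\om^\om$ is $\xi$-bad.
Apply Lemma~\ref{lem:main} with $\rho=\xi$, with $\zeta=0$, and with the fibers
of $f$ as $\E$. We get a $0$-bad space on which $f$ is locally constant. This is
impossible, since a nonempty space on which $f$ has constant value $q$ has type
$q\in\tree^0(\Q)$.

So $\om^\om$ is $\xi$-good. Hence it is the union of nonempty open sets $W_i$,
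$i\in\om$, with types $T_i\in\tree^\xi(\Q)$. Each $W_i$ is homeomorphic to
$\om^\om$, so Lemma~\ref{lem:types}(3), used in both directions, gives
$f\upto W_i\equiv_w\Omega_{T_i}$.

Let $F=\bigsqcup_iT_i\in\forest^\xi(\Q)$. Each $\Omega_{T_i}$ reduces to $f$, so
$\Omega_F\leq_wf$. For the converse, partition $\om^\om$ into open sets
$W_i'\subseteq W_i$, and let $\theta_i$ reduce $f\upto W_i$ to $\Omega_{T_i}$.
The map that sends $x\in W_i'$ to $i\fr\theta_i(x)$ reduces $f$ to $\Omega_F$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{DGHT22}

\bibitem[Blo14]{Blo14}
A.~C. Block, \emph{Operations on a Wadge-type hierarchy of ordinal-valued
functions}, Master's thesis, Universiteit van Amsterdam, 2014.

\bibitem[CMM19]{CMM}
R.~Carroy, A.~Medini and S.~M\"uller, \emph{Constructing Wadge classes},
arXiv:1907.07612.

\bibitem[DGHT22]{DGHT}
A.~Day, N.~Greenberg, M.~Harrison-Trainor and D.~Turetsky, \emph{An effective
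classification of Borel Wadge classes}, arXiv:2211.07961.

\bibitem[Dup01]{Dup01}
J.~Duparc, \emph{Wadge hierarchy and Veblen hierarchy, part I: Borel sets of
finite rank}, J. Symbolic Logic \textbf{66} (2001), 56--86.

\bibitem[EMS87]{EMS}
F.~van Engelen, A.~W. Miller and J.~Steel, \emph{Rigid Borel sets and better
quasi-order theory}, in: Logic and Combinatorics, Contemp. Math. \textbf{65},
Amer. Math. Soc., 1987, 199--222.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in
Mathematics \textbf{156}, Springer, 1995.

\bibitem[KM19]{KM}
T.~Kihara and A.~Montalb\'an, \emph{On the structure of the Wadge degrees of
bqo-valued Borel functions}, Trans. Amer. Math. Soc. \textbf{371} (2019),
7885--7923; arXiv:1705.07802.

\bibitem[KSa21]{KSas}
T.~Kihara and K.~Sasaki, \emph{A syntactic approach to Borel functions: some
extensions of Louveau's theorem}, arXiv:2103.02950.

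\bibitem[KSe22]{KSel}
T.~Kihara and V.~Selivanov, \emph{Wadge-like degrees of Borel bqo-valued
functions}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3989--4003;
arXiv:1909.10835.

\bibitem[Lou83]{Lou83}
A.~Louveau, \emph{Some results in the Wadge hierarchy of Borel sets}, in: Cabal
Seminar 79--81, Lecture Notes in Math. \textbf{1019}, Springer, 1983, 28--55.

\bibitem[Sel07]{Sel07}
V.~Selivanov, \emph{Hierarchies of $\bD^0_2$-measurable $k$-partitions}, Math.
Log. Q. \textbf{53} (2007), 446--461.

\bibitem[Sel17]{Sel17}
V.~Selivanov, \emph{Extending Wadge theory to $k$-partitions}, in: Unveiling
Dynamics and Complexity (CiE 2017), Lecture Notes in Comput. Sci.
\textbf{10307}, Springer, 2017, 387--399.

\bibitem[Sel19]{Sel19}
V.~Selivanov, \emph{A $Q$-Wadge hierarchy in quasi-Polish spaces},
arXiv:1911.02758.

\bibitem[Sim85]{Sim85}
S.~G. Simpson, \emph{Bqo theory and Fra\"{\i}ss\'e's conjecture}, Chapter 9 of
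R.~Mansfield and G.~Weitkamp, Recursive Aspects of Descriptive Set Theory,
Oxford University Press, 1985.

\bibitem[Tur22]{Tur22}
D.~Turetsky, \emph{Wadge degrees, games, and the separation and reduction
properties}, slides of a talk on joint work with N.~Greenberg, October 2022.

\bibitem[Wad83]{Wad83}
W.~W. Wadge, \emph{Reducibility and determinateness on the Baire space}, Ph.D.
thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
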